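\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Opt}{\ensuremath{\mathtt{OPT}}}
\newcommand{\Alg}{\ensuremath{\mathtt{ALG}}}
\newcommand{\Price}{\ensuremath{\mathtt{PRICE}}}
\newcommand{\eid}{\mathrm{eid}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Field}{\mathbb{F}}

\title{A Short Proof of the Semi-Streaming Set Cover Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the theorem of Emek and Ros\'en on set cover in the
semi-streaming model. After one pass over the edges of a weighted $n$-vertex
hypergraph, one can cover all but an $\epsilon$-fraction of the vertex weight
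at $O(\min\{1/\epsilon,\sqrt n\})$ times the cost of an optimal complete cover,
for any $0\le\epsilon<1$ chosen after the pass, and this ratio is best possible.

We give a short, self-contained proof of both directions, with the original time
and space bounds. The upper bound is reduced to the two standard inequalities of
the threshold greedy rule. The lower bound needs only the fact that a cubic has
at most three roots and a count of memory images; it uses no information theory
and no theorem of communication complexity. One argument serves randomized
algorithms with and without cover certificates.
\end{abstract}

\section{Introduction}
The \emph{set cover} problem asks for a cheapest subfamily of a given family of
sets whose union is the entire ground set. In the \emph{semi-streaming} model
\cite{FKMSZ,SG}, the sets are read once, in an adversarial order, by an
algorithm whose memory is nearly linear in the size $n$ of the ground set. Emek
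and Ros\'en~\cite{ER} determined what such an algorithm can achieve: if it may
leave an $\epsilon$-fraction of the ground set uncovered, then the best
approximation ratio is $\Theta(\min\{1/\epsilon,\sqrt n\})$. The question
addressed here is how little machinery this theorem requires.

\paragraph{The model.}
We follow the conventions of \cite{ER}. The input is a hypergraph $G=(V,E,b,c)$
with $n$ vertices, none of them isolated, and a multiset $E$ of $m$ non-empty
edges. Vertices have positive rational \emph{benefits} $b(v)$ and edges have
positive rational \emph{costs} $c(e)$. We call these numbers \emph{weights} and
extend them additively to sets; $G$ is \emph{unweighted} if they all equal $1$.
A \emph{$(1-\epsilon)$-cover} is a set of edges whose union has benefit at least
$(1-\epsilon)b(V)$, and $\Opt$ denotes a cheapest $1$-cover. A
\emph{$(1-\epsilon)$-cover certificate} maps each vertex in a set of benefit at
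least $(1-\epsilon)b(V)$ to the identifier of an edge that contains it. Its cost
is the total cost of the distinct edges it names.

The edges arrive as a stream $e_0,\dots,e_{m-1}$, and an edge is identified by
its position. While an edge is being processed, the algorithm can read its cost,
its vertices and their benefits. Space is measured in bits. Time bounds count an
arithmetic operation, or an access to the record of a vertex, as one step. We
write $\lg$ for $\log_2$ and set $1/0=\infty$.

\paragraph{Our contribution.}
We prove the whole trade-off from first principles. The upper bound
(Thm.~\ref{thm:upper} and \ref{thm:aspect}) allows arbitrary benefits and costs,
produces certificates, and does not need to know $\epsilon$ during the pass. Its
approximation analysis is one lemma and a corollary.

The main saving is in the lower bound (Thm.~\ref{thm:lower}), whose complete
proof takes about a page. It replaces both lower bound proofs of \cite{ER}.
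Those rest on an entropy inequality derived from Baranyai's theorem. The one for
uncertified output also uses random identifiers, Chernoff bounds and a
balls-into-bins estimate, and loses a factor of $\log n/\log\log n$. We use none
of these tools and lose no such factor. The bounds themselves are known
\cite{ER,CW}; what we claim is a simpler proof.

\paragraph{Related work.}
Apart from \cite{ER}, the closest work is that of Chakrabarti and
Wirth~\cite{CW}, who extend the trade-off to several passes. They show that a
very simple threshold greedy algorithm suffices for unweighted complete covers,
but for weights and partial covers they rely on the algorithm of \cite{ER}. We
show that the threshold greedy analysis handles the general one-pass problem as
well. Our procedure is a reformulation of the procedure $\mathtt{COVER}$ of
\cite{ER}: up to the direction of one rounding, the two perform the same
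updates. The inequalities of Lem.~\ref{lem:main} have counterparts there, which
are reached through the properties of ``effective subsets'' of largest benefit;
here they can be read off the update rule. The second run with unit benefits and
the devices for compressing weights are also taken from \cite{ER}.

The lower bound of \cite{CW} applies to uncertified partial covers, and even to
a decision problem. It is proved by constructing incidence geometries called
edifices from algebraic varieties, merging parallel varieties to obtain new
edifices, and reducing from pointer jumping (the index problem \cite{KNR}, in
the case of one pass). We owe to \cite{CW} the idea of uniting parallel curves,
and our edges are in essence the planar case of theirs. We define them by one
formula and need neither edifices nor a communication lower bound. Ending the
stream with the complement of a hidden set goes back to \cite{ER}, and graphs of
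polynomials are a classical source of sets with small intersections
\cite{KS,NW}.

Geometrically spaced thresholds are a standard device \cite{CKW,BMKK}, which
Norouzi-Fard et al.~\cite{NF} apply to streaming submodular cover. Assadi,
Khanna and Li~\cite{AKL} and Assadi and Sundaresan~\cite{AS} obtain nearly tight
space bounds for complete covers using random sets. Their lower bounds stop a
polylogarithmic factor short of the ratio $\sqrt n$.

\paragraph{Techniques' overview.}
For a fixed threshold $\lambda$, the threshold greedy rule buys an edge if it
costs at most $\lambda$ per unit of newly covered benefit. It spends at most
$\lambda b(V)$ and leaves less than $c(\Opt)/\lambda$ benefit uncovered, so the
right $\lambda$ gives ratio $O(1/\epsilon)$. We run the rule for all powers of
$2$ at once, and an edge bought at one threshold is given for free to all larger
ones. This doubles the bound on the spending. In return, the uncovered sets are
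nested, so a single number per vertex describes all the runs.

For the lower bound, we fix $n^{3/2}$ edges, none of which can be mostly covered
by a few of the others. The stream lists a random half of them, followed by the
complement of one of the $n^{3/2}$. By returning a small cover, the algorithm
vouches that this edge was listed. A memory image that vouches for $t$ edges
arises with probability at most $2^{-t}$. Hence $s$ bits vouch for at most $s$
edges on average, whereas a good algorithm must vouch for a constant fraction of
them.

\section{A semi-streaming algorithm}
This section establishes the following two theorems. In their statements, $L$ is
the maximum of $|\lg x|$ over all weights $x$, and
$\Delta=\lg(\max_e c(e)/\min_e c(e))$.

\begin{theorem}[{\cite[Thm.~2.1 and 2.2]{ER}}]\label{thm:upper}
A deterministic one-pass algorithm with $O(n\log(n+m+L))$ space and
$O(|e|\log|e|)$ time per edge $e$ builds, without advance knowledge of any
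parameter, a data structure with the following property. Given any
$0\le\epsilon<1$, one can extract from it, in $O(n\log n)$ time and within the
same space bound, a $(1-\epsilon)$-cover certificate of cost
\[
O\left(\min\{1/\epsilon,\sqrt n\}\cdot c(\Opt)\right).
\]
\end{theorem}

\begin{theorem}[{cf.\ \cite[Thm.~2.3]{ER}}]\label{thm:aspect}
If $n$ is known in advance, then the same guarantee is attainable with
$O(\log(2+L)+n\log(n+m+\Delta))$ space and $O(n\log n)$ time per edge.
\end{theorem}

Sec.~\ref{sec:alg} describes the algorithm and Sec.~\ref{sec:analysis} bounds
its approximation ratio and run-time. The number of bits it stores is the
subject of Sec.~\ref{sec:space}.

\subsection{The algorithm}\label{sec:alg}
\paragraph{Procedure \Price.}
A \emph{threshold} is a number $2^r$ with $r\in\mathbb Z$. Each vertex $v$ holds
a \emph{price} $p(v)$, initially $\infty$, and an edge identifier $\eid(v)$,
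initially undefined. (The record of $v$ is created when $v$ is first seen.) Let
\[
U_\lambda=\{v\in V : p(v)>\lambda\},
\]
and say that edge $e$ \emph{passes} threshold $\lambda$ if
\[
\lambda\cdot b(e\cap U_\lambda)\ \ge\ c(e).
\]
The procedure consists of one rule.
\begin{quote}
If the arriving edge $e$ passes some threshold, then \emph{buy} it at the least
threshold $\mu$ that it passes: for all $v\in e\cap U_\mu$, set
$p(v)\leftarrow\mu$ and store the identifier of $e$ in $\eid(v)$.
\end{quote}
A least one exists because no threshold below $c(e)/b(e)$ is passed. Prices only
decrease, so the sets $U_\lambda$ only shrink.

\paragraph{The complete algorithm.}
We run \Price{} twice in parallel, once with the given benefits and once with
unit benefits. We also record, for each vertex, its benefit and the identifier
and cost of the cheapest edge seen to contain it.

For $0<\delta\le1$, the \emph{$\delta$-output} of a finished run is the
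restriction of $\eid$ to $V-U_\lambda$, where $\lambda$ is the least threshold
with $b(U_\lambda)<\delta\, b(V)$ and $b$ is the benefit function of that run. A
query $\epsilon$ is answered as follows.
\begin{itemize}
\item If $\epsilon\ge1/\sqrt n$, return the $\epsilon$-output of the first run.
\item If $\epsilon<1/\sqrt n$, take the $(1/\sqrt n)$-output of the second run
and map each remaining vertex to its cheapest edge.
\end{itemize}

\subsection{Analysis}\label{sec:analysis}
\begin{lemma}\label{lem:main}
When \Price{} terminates, the following hold for every threshold $\lambda$:
\begin{enumerate}
\item[(1)] $\lambda\cdot b(U_\lambda)<c(\Opt)$;
\item[(2)] the edges $\eid(v)$, $v\in V-U_\lambda$, have total cost at most
$2\lambda\cdot b(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Right after an edge $e$ is processed, it passes no threshold. This is clear
if $e$ was not bought. If it was bought at $\mu$, then $U_\lambda$ is unchanged
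for $\lambda<\mu$, and $e\cap U_\lambda$ is now empty for $\lambda\ge\mu$. As
$U_\lambda$ only shrinks, $\lambda\, b(e\cap U_\lambda)<c(e)$ still holds at the
end. Sum this over the edges of $\Opt$, which cover $U_\lambda$.

(2) When an edge is bought at $\mu$, charge $\mu\, b(v)$ to each vertex $v$ whose
price drops to $\mu$. The charges pay for the edge, since it passes $\mu$. The
price of a vertex drops to $\mu$ at most once, so the edges bought at $\mu$ cost
at most $\mu\, b(V)$ in total. The edges in the statement were bought at
thresholds among $\lambda,\lambda/2,\lambda/4,\dots$, whose sum is $2\lambda$.
\end{proof}

\begin{corollary}\label{cor:output}
For $0<\delta\le1$, the $\delta$-output is well defined and costs less than
$4c(\Opt)/\delta$.
\end{corollary}
\begin{proof}
The condition $b(U_\lambda)<\delta\, b(V)$ holds for large $\lambda$ by (1), and
fails for small $\lambda$, where $U_\lambda=V$. So a least such $\lambda$ exists,
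and by (1),
\[
\delta\, b(V)\ \le\ b(U_{\lambda/2})\ <\ 2c(\Opt)/\lambda .
\]
By (2), the cost is at most $2\lambda\, b(V)<4c(\Opt)/\delta$.
\end{proof}

This gives ratio $4/\epsilon$ for $\epsilon\ge1/\sqrt n$. For
$\epsilon<1/\sqrt n$, recall that $\Opt$ does not depend on the benefits. The
output of the second run therefore costs less than $4\sqrt n\, c(\Opt)$. It
misses fewer than $\sqrt n$ vertices, and the cheapest edge of each costs at
most $c(\Opt)$. We obtain a $1$-cover certificate with ratio $5\sqrt n$.

\paragraph{Run-time.}
Sort the arriving edge $e$ as $v_1,v_2,\dots$ by non-increasing price, and let
$\lambda_j$ be $c(e)/b(\{v_1,\dots,v_j\})$ rounded up to a threshold. If
$\lambda_j<p(v_j)$, then $e$ passes $\lambda_j$. Conversely, if $e$ passes
$\lambda$, then $e\cap U_\lambda=\{v_1,\dots,v_j\}$ for some $j\ge1$, and
$\lambda_j\le\lambda<p(v_j)$. Hence $e$ is bought at
$\min\{\lambda_j:\lambda_j<p(v_j)\}$ if this set is non-empty, and is not bought
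otherwise. This takes $O(|e|\log|e|)$ time. The threshold $\lambda$ of a
$\delta$-output is one of the stored prices, as $U_\lambda\ne U_{\lambda/2}$, so
sorting the prices finds it in $O(n\log n)$ time.

\subsection{Storing the numerical values}\label{sec:space}
Round each weight down to a power of $2$ as it is read, and use the
$(\epsilon/2)$-output of the first run in place of its $\epsilon$-output.
Rounding decreases the weight of any set by a factor of at most $2$. The result
is thus a $(1-\epsilon)$-cover certificate for the original weights, with ratio
at most $16\min\{1/\epsilon,\sqrt n\}$. From now on, $b$ and $c$ denote the
rounded weights.

\begin{proof}[Proof of Thm.~\ref{thm:upper}]
Only the space bound remains. If the price of $v$ was set by edge $e$, then $e$
passed $p(v)$ but not $p(v)/2$, so
\begin{equation}\label{eq:range}
c(e)/b(e)\ \le\ p(v)\ <\ 2c(e)/b(v).
\end{equation}
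Every weight and finite price is therefore a power of $2$ whose exponent is
$O(1+L+\log n)$ in absolute value. Storing exponents and identifiers takes
$O(\log(n+m+L))$ bits per vertex. A running sum of benefits has at most $n$ ones
in binary, so the list of their positions also fits in the space bound.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:aspect}]
Let $\beta$ be the largest benefit seen so far, including in the current edge,
and call $v$ \emph{light} if $b(v)<\beta/(4n^2)$. A light vertex stays light. We
discard its stored benefit, and the first run erases its record and deletes it
from arriving edges. Let $W$ be the set of vertices that never become light. The
first run is consulted only if $\epsilon\ge1/\sqrt n$, in which case
$b(V-W)\le b(V)/(4n)\le\epsilon\, b(V)/4$.

The proof of Lem.~\ref{lem:main} still gives (1) for $U_\lambda\cap W$ and (2)
for the vertices of $W-U_\lambda$. Return $\eid$ on $W-U_\lambda$, for the least
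$\lambda$ with $b(U_\lambda\cap W)<\epsilon\, b(W)/4$. This misses less than
$\epsilon\, b(V)/2$ benefit, as required. As in Cor.~\ref{cor:output}, we have
$\lambda<8c(\Opt)/(\epsilon\, b(W))$, so the cost is at most
$2\lambda\, b(V)=O(c(\Opt)/\epsilon)$.

By \eqref{eq:range}, a retained price that was set by $e$ lies between
$c(e)/(n\beta)$ and $8n^2c(e)/\beta$. The same is true in the second run with
$1$ in place of $\beta$. So we store the exponents of $\beta$ and $c(e_0)$ once,
in $O(\log(2+L))$ bits, and represent benefits, costs and prices by the
exponents of $b(v)/\beta$, $c(e)/c(e_0)$ and $p(v)\beta/c(e_0)$. These are
$O(1+\Delta+\log n)$ in absolute value. When an edge increases $\beta$, all
records are updated in $O(n)$ time.
\end{proof}

\section{Lower bounds}
Call a randomized one-pass algorithm an \emph{$(n,s,\epsilon,\rho)$-algorithm}
if it has $s$ bits of memory and, on every unweighted $n$-vertex hypergraph,
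outputs the identifiers of a $(1-\epsilon)$-cover whose expected cardinality is
at most $\rho\,|\Opt|$. No certificate is required, so the next theorem applies
to certified and uncertified algorithms alike.

\begin{theorem}\label{thm:lower}
Let $n=q^2$ for a prime $q$, and let $0\le\epsilon<1$. Every
$(n,s,\epsilon,\rho)$-algorithm with
$\rho\le\frac1{72}\min\{1/\epsilon,\sqrt n\}$ has $s\ge n^{3/2}/4$.
\end{theorem}

In particular, for $\epsilon=\Omega(1/\sqrt n)$, space $o(n^{3/2})$ forces
$\rho=\Omega(1/\epsilon)$. This contains Thm.~3.1 and 3.2 of \cite{ER}. The hard
hypergraphs have $O(n^{3/2})$ edges, so the ratio in Thm.~\ref{thm:upper} is
asymptotically optimal among semi-streaming algorithms for every $\epsilon$.

\subsection{The construction}
Let \Alg{} be an algorithm as in the theorem, and set
\[
k=\tfrac1{18}\min\{1/\epsilon,q\},\qquad h=\lfloor2\epsilon q\rfloor+1 .
\]
The hypergraph whose only edge is $V$ shows that $\rho\ge1$, hence
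$k\ge4\rho\ge4$. Moreover,
\begin{equation}\label{eq:h}
2\epsilon q\ <\ h\ \le\ 3\max\{\epsilon q,1\}\ =\ \frac{q}{6k}\ <\ q .
\end{equation}
Let $V=\Field_q^2$, and let $P$ be the set of the $q^3=n^{3/2}$ polynomials
$a_1x+a_2x^2+a_3x^3$ over $\Field_q$. For $f\in P$, define the edge
\[
e_f=\{(x,f(x)+i)\ :\ x\in\Field_q,\ 1\le i\le h\},
\]
which has $hq$ vertices.

For $A\subseteq P$ and $f\in P$, the stream $G(A,f)$ has two stages. The first
stage lists the $n$ singletons, so that no vertex is isolated. It then goes over
all $g\in P$ in a fixed order, listing $e_g$ if $g\in A$ and the placeholder
$\{(0,0)\}$ otherwise. The second stage is the single edge $V-e_f$. The first
stage does not depend on $f$, and its length does not depend on $A$.

\subsection{Analysis}
\begin{lemma}\label{lem:gap}
If $f\in A$, then two edges cover $G(A,f)$. If $f\notin A$, then every
$(1-\epsilon)$-cover of $G(A,f)$ has more than $k$ edges.
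\end{lemma}
\begin{proof}
If $f\in A$, take $e_f$ and $V-e_f$. Suppose that $f\notin A$, and let $g\in A$.
Each vertex of $e_f\cap e_g$ comes from a triple $(x,i,j)$ with $1\le i,j\le h$
and $f(x)-g(x)=j-i$. As $f-g$ is non-constant of degree at most $3$, each pair
$(i,j)$ admits at most three values of $x$. Thus every edge of $G(A,f)$ contains
at most $3h^2$ vertices of $e_f$. By \eqref{eq:h}, a set of at most $k$ edges
covers at most $3h^2k\le hq/2$ of these vertices, and so misses at least
$hq/2>\epsilon n$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lower}]
Let $A$ be a uniformly random subset of $P$, and let $M$ be the memory image of
\Alg{} after the first stage. For the moment, fix the random bits that \Alg{}
uses at each time step. For a memory image $\mu$, let $K(\mu)$ be the set of
$f\in P$ such that \Alg{}, resumed from $\mu$ with the last edge $V-e_f$, outputs
at most $k$ identifiers.

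By Lem.~\ref{lem:gap}, we always have $K(M)\subseteq A$. Hence
$\Prob(M=\mu)\le\Prob(K(\mu)\subseteq A)=2^{-|K(\mu)|}$ for each of the at most
$2^s$ images $\mu$. By convexity,
\[
2^{\Ex|K(M)|}\ \le\ \Ex\big[2^{|K(M)|}\big]
\ =\ \sum_\mu\Prob(M=\mu)\,2^{|K(\mu)|}\ \le\ 2^s .
\]
So $\Ex|K(M)|\le s$, and this remains true after averaging over the random bits.

On the other hand, each $f\in P$ lies in $A$ with probability $1/2$. For every
such $A$, the expected size of the output on $G(A,f)$ is at most $2\rho\le k/2$,
so $f\in K(M)$ with probability at least $1/2$ by Markov's inequality. Therefore
$s\ge\Ex|K(M)|\ge|P|/4=n^{3/2}/4$.
\end{proof}

\begin{remark*}
The same count handles the decision problem with two-sided error considered in
\cite{CW}. Suppose that \Alg{} merely tells the two cases of Lem.~\ref{lem:gap}
apart with probability $2/3$. Fix its random bits, and let $a(\mu)$ be the number
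of $f\in P$ for which its answer from image $\mu$ is correct for $A$. For fixed
$\mu$, this is a sum of $|P|$ independent fair bits, so
$\Ex[2^{a(M)}]\le\sum_\mu\Ex[2^{a(\mu)}]\le2^s(3/2)^{|P|}$. Convexity and
averaging give $\frac23|P|\le s+|P|\lg\frac32$, whence $s\ge n^{3/2}/13$.
\end{remark*}

\end{document}
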